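\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sb}{\bar\Sigma}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Tt}{\tilde{\mathbf{T}}}
\allowdisplaybreaks

\begin{document}
\title{Gaussian Compression with Actions: The Lossy Case, Nested Encoders and Dirty Paper Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
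A costly action can reshape a source before it is compressed. Zhao, Chia and Weissman found the optimal rate for lossless reconstruction, and gave only achievable rates for lossy reconstruction with non-causal actions. We determine the lossy rate-distortion-cost region for linear Gaussian models with vector states, covariance constraints, side information at the compressor and decoder, and any number of action encoders with nested observations. Layered Gaussian codes are optimal, and the region is described by a log-determinant convex program. The same converse gives the capacity of the multi-antenna dirty paper channel with any number of cooperating encoders that know nested parts of the interference.
\end{abstract}

\section{Introduction}
Consider a Gaussian source that must be described to within a given mean squared error. If the source is fixed, reverse water-filling gives the minimum rate. Suppose instead that an agent sees the whole source block and may move it, at a cost and through a noisy actuator, before a separate compressor describes the result. How many bits can the agent save? This is the problem of compression with actions, introduced by Zhao, Chia and Weissman \cite{ZCW}. They solved it for lossless reconstruction, and for lossy reconstruction when the agent sees the source causally and side information is shared. For lossy reconstruction with a non-causal agent they gave achievable rates without a converse. They also asked what several action encoders with different observations can do.

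As an example, take the robots of \cite{ZCW}, whose positions are to be reported, and let them be moved in several rounds. Each move is noisy, and the next is chosen after the noise has been seen. An early move can gather the robots near a codeword. A later move can repair that codeword or head for a new one. We would like to know the best such plan among all nonlinear block strategies.

We answer this question for linear Gaussian models with any number $K$ of rounds or, equivalently, $K$ action encoders whose observations are nested. For $K=1$ our result shows that the bound of \cite[Theorem 4]{ZCW} is exact. We also find the capacity when the $K$ encoders use the same system to send a common message.

Several special cases and neighboring problems are known. The capacity for $K=1$ is that of Costa \cite{Costa} and its vector extension \cite{Yu}. For scalar channels with $K=2$ and an uninformed first encoder, it was found by Somekh-Baruch, Shamai and Verd\'u \cite{SSV}. Dikstein, Permuter and Shamai \cite{DPS} solved the closely related Gaussian case of Weissman's action-dependent channel \cite{Weissman}. We know of no earlier solution for general $K$. With one encoder and small distortion, compression amounts to minimizing the output entropy, which is close to state masking \cite{MS,DSS}. Related one-step bounds appear in work on the vector Witsenhausen problem \cite{GWS,CM}. Our codes have the structure used for control with minimum directed information \cite{TEM}, but our converse must handle a single message, formed after all actions have been taken.

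The converse adds artificial Gaussian noise to the state seen by each encoder, and couples consecutive noises so that a round of action can be undone by a shift of known covariance. Artificial noise in a converse is due to Ozarow \cite{Ozarow}, the free choice of a noise coupling to Sato \cite{Sato}, and reading the noise off optimality conditions to Weingarten, Steinberg and Shamai \cite{WSS}. What is new here is a chain of such noises that is tight at every round simultaneously.

Section \ref{s:def} gives the definitions. Section \ref{s:lossy} characterizes the lossy region. For the scalar model it also gives an explicit formula, which remains valid when only the decoder has side information. Section \ref{s:cap} treats capacity, and Section \ref{s:conc} describes what our results leave unresolved.

\section{Definitions}\label{s:def}
Logarithms are natural, $|\cdot|$ is the determinant, and $\preceq$ is the positive semidefinite order. A bold letter denotes a block of $n$ time samples. The \emph{second moment} of a block $\mathbf X$ is $\frac1n\sum_{i=1}^n\E X_iX_i^T$.

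\subsection{The model}
The states $S_1,\dots,S_{K+1}$ are independent zero-mean Gaussian vectors, i.i.d.\ in time, and $S^k=(S_1,\dots,S_k)$. Encoder $k\in[1:K]$ sees $\bS^k$ non-causally and chooses the action block $\bA_k$. No encoder sees $\bS_{K+1}$. At each time, the output $Y\in\mathbb R^d$ and the side information $Z\in\mathbb R^{d'}$ are
\begin{equation}\label{e:model}
\begin{pmatrix}Y\\Z\end{pmatrix}=\sum_{k=1}^{K+1}F_kS_k+\sum_{k=1}^KG_kA_k .
\end{equation}
Actions do not affect $Z$, so the last $d'$ rows of each $G_k$ vanish. We assume $\Cov(Z|S^K)\succ0$. If $d'=0$, all terms involving $Z$ are omitted. Write $N_k=\Cov(F_kS_k)$, which may be singular, and let
\[
T_k=\sum_{j\le k}F_jS_j+\sum_{j<k}G_jA_j .
\]
Thus $T_k$ is the partial sum before action $k$, and $T_{K+1}=(Y,Z)$.

\subsection{Lossy compression}
An $(n,e^{nR})$ code consists of
\begin{itemize}
\item action functions $\bS^k\mapsto\bA_k$, for $k\in[1:K]$;
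\item a compression function $(\bY,\bZ)\mapsto M\in[1:e^{nR}]$;
\item a decoding function $(M,\bZ)\mapsto\hat\bY$.
\end{itemize}
The region $\Rc$ is the closure of the set of tuples $(R,P_1,\dots,P_K,D)$ for which some code gives each $\bA_k$ a second moment $\preceq P_k$ and gives $\bY-\hat\bY$ a second moment $\preceq D$. It is convex by time sharing. We also write $P_{K+1}=D$.

\subsection{Channel coding}
Here $d'=0$ and $N_{K+1}\succ0$. All encoders know a uniform message $W\in[1:e^{nR}]$, independent of the states, and the receiver estimates $W$ from $\bY$. The capacity $C(P_1,\dots,P_K)$ is the supremum of rates achievable with vanishing error probability and with action second moments asymptotically at most $P_k$. It is concave, nondecreasing and upper semicontinuous.

\subsection{Gaussian schemes}
A \emph{Gaussian scheme} is a single-letter choice of $V_1,\dots,V_K$, the actions, and $U$, where
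\begin{itemize}
\item $V_k$ is a linear function of $(S^k,V^{k-1})$ plus independent standard Gaussian noise;
\item $A_k$ is a linear function of $(S^k,V^k)$;
\item $U$ is a linear function of $Y$ plus independent standard Gaussian noise.
\end{itemize}

\section{Lossy case}\label{s:lossy}
Let $G_{K+1}$ be the $(d+d')\times d$ matrix that embeds $\mathbb R^d$ as the $Y$ coordinates. Given positive definite matrices $\Omega_k$ of the size of $P_k$, $k\in[1:K+1]$, set $\Gamma_k=G_k\Omega_kG_k^T$. A \emph{chain} is a sequence of positive definite matrices $\Sigma_1,\dots,\Sigma_{K+1}$ of size $d+d'$ with
\begin{equation}\label{e:chain}
\Sigma_k\succeq\Sb_k:=\Sigma_{k+1}+\Gamma_k,\qquad k\in[1:K+1],
\end{equation}
where $\Sigma_{K+2}=0$. Define
\[
f(\Sigma)=\log|\Sigma_1|+\sum_{k=1}^{K+1}\tr(N_k\Sigma_k^{-1})-\sum_{k=1}^K\log|I+\Gamma_k\Sigma_{k+1}^{-1}|.
\]

\subsection{The rate-distortion-cost region}
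\begin{theorem}[Lossy compression with nested actions]\label{t:main}
The region $\Rc$ is the closure of the set of tuples such that, for some Gaussian scheme,
\begin{equation}\label{e:region}
\begin{aligned}
R&\ge I(V^K;S^K|Z)+I(U;Y|V^K,Z),\\
P_k&\succeq\E A_kA_k^T,\qquad k\in[1:K],\\
D&\succeq\Cov(Y|U,V^K,Z).
\end{aligned}
\end{equation}
For all positive definite $\Omega_1,\dots,\Omega_{K+1}$,
\begin{multline}\label{e:support}
\min_{\Rc}\Big[2R+\sum_{k=1}^{K+1}\tr(\Omega_k^{-1}P_k)\Big]\\
=\min_{\text{chains}}f(\Sigma)-\log|\Omega_{K+1}|-\log|\Cov(Z)|-d'.
\end{multline}
\end{theorem}

\textit{Remarks}
\begin{itemize}
\item For $K=1$, \eqref{e:region} is the bound of \cite[Theorem 4]{ZCW}, evaluated at Gaussian variables. No time sharing is needed.
\item In the variables $\Sigma_k^{-1}$, the function $f$ is convex. By the matrix inversion lemma, \eqref{e:chain} is a system of linear matrix inequalities in these variables. Hence \eqref{e:support} is a determinant maximization problem.
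\item Any quadratic cost in the states and actions that is positive definite in the actions is covered. Average out $S_{K+1}$, complete the square in $A_K$, average out $S_K$, and continue down to $A_1$. The expected cost becomes a constant plus positive definite forms in new actions $A_k'=A_k-(\text{linear in }S^k,A^{k-1})$. This substitution preserves \eqref{e:model} and the class of Gaussian schemes.
\item A controller acting in $K$ rounds on a fully observed linear system is an instance of \eqref{e:model}, with $Y$ the final state or the whole trajectory. Without side information, the first term of \eqref{e:region} is the directed information $\sum_kI(S^k;V_k|V^{k-1})$. So one report at the end is no cheaper than reporting after every round.
\end{itemize}

\begin{corollary}[Scalar model]\label{c:scalar}
Let $K=1$, $Y=S+A+S'$ and $Z=S+S''$. Here $S,S',S''$ are independent Gaussians with variances $\sigma^2>0$, $N>0$ and $N_Z\in(0,\infty]$, and the encoder sees $S$. Put
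\[
\psi(\ell)=\frac{(\sqrt\ell-\sqrt P)_+^2+N}{\ell},\qquad \ell^*=\frac{(P+N)^2}{P}.
\]
For $P,D>0$, the minimum rate $R(P,D)$ satisfies
\begin{equation}\label{e:scalar}
\frac{e^{2R(P,D)}}{\Var(S|Z)}=\min_{0<\ell\le\sigma^2}\max\Big\{\frac1\ell+\frac1{N_Z},\ \frac{\psi(\ell)+N/N_Z}{D}\Big\},
\end{equation}
whether or not the compressor sees $Z$.

Without side information, $R(P,D)=\frac12\log^+(\sigma^2\psi(\sigma^2)/D)$ if $\sigma^2\le\ell^*$. If $\sigma^2>\ell^*$, then
\[
R(P,D)=\begin{cases}
\frac12\log\frac{\sigma^2}{D}-\frac12\log\big(1+\frac PN\big),&D\le N+\frac{N^2}P,\\[1mm]
\frac12\log^+\frac{\sigma^2}{(\sqrt P+\sqrt{D-N})^2},&D\ge N+\frac{N^2}P.
\end{cases}
\]
\end{corollary}

\subsection*{Proof of achievability for Theorem \ref{t:main}}
We use two published results.
\begin{itemize}
\item \emph{Strong functional representation lemma} \cite{LEG}. If $I=I(X;X'|X'')<\infty$, there is a variable $\Cc$, independent of $(X,X'')$, such that $X'$ is a function of $(X,X'',\Cc)$ and $H(X'|X'',\Cc)\le I+\log(I+1)+O(1)$, with a universal constant.
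\item \emph{Wyner--Ziv theorem for general sources} \cite{Wyner}. Consider a memoryless source $X$ with finite second moment and decoder side information $X''$. Any test channel from $X$ to $X'$ achieves the rate $I(X;X'|X'')$, with the mean squared error of any estimate based on $(X',X'')$.
\end{itemize}

\textit{Codebook generation.} Fix a Gaussian scheme. Apply the lemma to $(\bS^k,\bV_k,\bV^{k-1})$ for each $k$. This gives codebooks $\Cc=(\Cc_1,\dots,\Cc_K)$, which we take independent of one another and of the states.

\textit{Encoding.} Encoder $k$ computes $\bV_1,\dots,\bV_k$ from $(\bS^k,\Cc)$, which is possible because the observations are nested. It then applies the linear action of the scheme. Averaged over $\Cc$, all variables have exactly the i.i.d.\ law of the scheme, and
\begin{equation}\label{e:HV}
H(\bV^K|\Cc)\le nI(V^K;S^K)+O(\log n).
\end{equation}

\textit{Compression.} For fixed $\Cc$, repeat this over independent blocks and regard $(\bY,\bZ)$ as one symbol of a memoryless source. Use the following test channel. Draw $\bV'$ from the conditional law of $\bV^K$ given $(\bY,\bZ,\Cc)$, and generate $\bU$ from $\bY$ as in the scheme.

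The tuple $(\bY,\bZ,\bU,\Cc,\bV')$ has the same law as $(\bY,\bZ,\bU,\Cc,\bV^K)$. So the linear estimate of the scheme has error covariance $\Cov(Y|U,V^K,Z)$. Since $\bZ$ is independent of $\Cc$, we have $I(\bV^K;\bZ|\Cc)\ge nI(V^K;Z)$. The rate per block, averaged over $\Cc$, is therefore at most
\begin{align*}
&H(\bV^K|\Cc)-I(\bV^K;\bZ|\Cc)+I(\bU;\bY|\bV^K,\bZ,\Cc)\\
&\quad\le nI(V^K;S^K|Z)+nI(U;Y|V^K,Z)+O(\log n).
\end{align*}
Here we used \eqref{e:HV} and the Markov chain $V^K-S^K-Z$.

For any weights $\Omega_k$, some value of $\Cc$ makes the weighted sum in \eqref{e:support} no larger than its average. The set $\Rc$ is closed, convex and closed under increasing its coordinates, and it consists of positive semidefinite tuples. It is thus determined by these weighted sums. Letting $n\to\infty$ shows that every tuple satisfying \eqref{e:region} lies in $\Rc$.

\subsection*{Proof of converse for Theorem \ref{t:main}}
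Fix the weights $\Omega_k$. The first lemma extracts both a Gaussian scheme and the artificial noise covariances from a minimizer of $f$. For $k\le K$, write
\[
\Pi_k=\Omega_kG_k^T\Sb_k^{-1},\qquad L_k=I-G_k\Pi_k=\Sigma_{k+1}\Sb_k^{-1}.
\]

\begin{lemma}\label{l:kkt}
The function $f$ attains its minimum over chains. For a minimizer $\Sigma$, there are matrices $0\preceq\Xi_k\preceq\Sb_k$, with $\Xi_{K+1}=\diag(\Xi_Y,0)$, such that
\begin{align}
\Sigma_1&=N_1+\Xi_1,\label{e:init}\\
\Sigma_{k+1}-\Xi_{k+1}&=L_k(\Sb_k-\Xi_k)L_k^T+N_{k+1},\ \ k\le K,\label{e:rec}\\
(\Sigma_k-\Sb_k)\Sigma_k^{-1}\Xi_k&=0,\qquad k\le K+1.\label{e:slack}
\end{align}
There is also a Gaussian scheme with
\begin{equation}\label{e:aux}
\begin{aligned}
\Cov(T_{K+1}|V^K)&=\Sigma_{K+1}-\Xi_{K+1},\\
2I(V^K;S^K)&=\sum_{k\le K}\log\big(|\Sigma_k|/|\Sb_k|\big),
\end{aligned}
\end{equation}
for which the right sides of \eqref{e:region} are $R^*,P_1^*,\dots,P_{K+1}^*$, where
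\begin{align*}
P_k^*&=\Pi_k(\Sb_k-\Xi_k)\Pi_k^T\quad(k\le K),\\
P_{K+1}^*&=\Omega_{K+1}-\Xi_Y,\\
2R^*&=\log\frac{|\Sigma_1|}{|\Omega_{K+1}||\Cov(Z)|}-\sum_{k\le K}\log|I+\Gamma_k\Sigma_{k+1}^{-1}|.
\end{align*}
Moreover,
\begin{equation}\label{e:trace}
\sum_{k=1}^{K+1}\tr(\Omega_k^{-1}P_k^*)=\sum_{k=1}^{K+1}\tr(N_k\Sigma_k^{-1})-d'.
\end{equation}
\end{lemma}
\begin{proof}See the Appendix.\end{proof}

Now take arbitrary action functions, and let $P_k$ be the second moment of $\bA_k$. For later use, we allow the actions to depend also on a message $W$ independent of the states. Let $\bm\xi_k$ be i.i.d.\ $\mathcal N(0,\Xi_k)$, independent of everything else, and put $\Tt_k=\bT_k+\bm\xi_k$.

\begin{lemma}[One round]\label{l:step}
For $k\le K$, define $\delta_k$ by
\[
2\delta_k=\log|I+\Gamma_k\Sigma_{k+1}^{-1}|+\log|I+\Omega_k^{-1}(P_k-P_k^*)|.
\]
Then
\begin{align}
h(\Tt_{k+1})&\ge h(\Tt_k)-n\delta_k,\label{e:steph}\\
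I(W;\Tt_{k+1})&\le I(W;\Tt_k)+n\delta_k.\label{e:stepI}
\end{align}
Inequality \eqref{e:stepI} remains valid if $\bS_1$ is given any other law, independent of $W$ and of the other states.
\end{lemma}

\begin{proof}
Let $\Phi_k=\Omega_k-\Pi_k\Sb_k\Pi_k^T$. Since $\Sb_k\succ\Gamma_k$, the eigenvalues of $\Sb_k^{-1}\Gamma_k$ are less than one. Hence $\Phi_k\succ0$, and
\begin{equation}\label{e:detphi}
\frac{|\Phi_k|}{|\Omega_k|}=|I-\Sb_k^{-1}\Gamma_k|=|I+\Gamma_k\Sigma_{k+1}^{-1}|^{-1}.
\end{equation}
Let $\bm\nu$ be i.i.d.\ $\mathcal N(0,\Phi_k)$, independent of everything else. Define
\[
\bB=\Pi_k\bm\xi_k-\bA_k-\bm\nu,\qquad \bT'=\Tt_k-G_k\bB .
\]
Then
\[
\bT'=\bT_k+G_k\bA_k+(L_k\bm\xi_k+G_k\bm\nu).
\]
Substituting $\Gamma_k=\Sb_k-\Sigma_{k+1}$ gives
\[
G_k\Phi_kG_k^T=\Gamma_k-\Gamma_k\Sb_k^{-1}\Gamma_k=\Sigma_{k+1}-L_k\Sb_kL_k^T .
\]
By \eqref{e:rec}, the Gaussian noise $L_k\bm\xi_k+G_k\bm\nu$ therefore has covariance $N_{k+1}+\Xi_{k+1}$. This is also the covariance of $F_{k+1}\bS_{k+1}+\bm\xi_{k+1}$. Both noises are independent of $(W,\bT_k,\bA_k)$. Thus
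\begin{equation}\label{e:law}
(W,\bT')\text{ and }(W,\Tt_{k+1})\text{ have the same law.}
\end{equation}

The second moment of $\bB$ is
\[
\Pi_k\Xi_k\Pi_k^T+P_k+\Phi_k=\Omega_k+P_k-P_k^* .
\]
The Gaussian bound on entropy and \eqref{e:detphi} give $h(\bB)-h(\bm\nu)\le n\delta_k$. Also,
\[
h(\bB|\Tt_k)\ge h(\bB|W,\bT_k,\bA_k,\bm\xi_k)=h(\bm\nu),
\]
and the same bound holds for $h(\bB|W,\Tt_k)$.

The map $(\Tt_k,\bB)\mapsto(\bT',\bB)$ is linear with determinant one, so
\[
h(\bT')+h(\bB)\ge h(\bT',\bB)=h(\Tt_k,\bB)\ge h(\Tt_k)+h(\bm\nu).
\]
With \eqref{e:law}, this proves \eqref{e:steph}. The entropies $h(\Tt_k)$ are finite by induction, since $\Tt_1$ is a nondegenerate Gaussian by \eqref{e:init} and second moments are finite. Finally,
\[
I(W;\bT')\le I(W;\Tt_k,\bB)\le I(W;\Tt_k)+h(\bB)-h(\bm\nu).
\]
This proves \eqref{e:stepI} without using the law of $\bS_1$.
\end{proof}

Consider an $(n,e^{nR})$ code whose error has second moment $P_{K+1}$. Write $\Tt_{K+1}=(\bY+\bm\xi_Y,\bZ)$. Then
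\begin{align*}
nR&\ge I(M;\bY+\bm\xi_Y|\bZ)\\
&\stackrel{(a)}{\ge}h(\Tt_{K+1})-h(\bZ)-h(\bY-\hat\bY+\bm\xi_Y)\\
&\stackrel{(b)}{\ge}\frac n2\log\frac{|\Sigma_1|}{|\Cov(Z)|\,|P_{K+1}+\Xi_Y|}-n\sum_{k\le K}\delta_k .
\end{align*}
In (a), $\hat\bY$ is a function of $(M,\bZ)$. In (b), we used \eqref{e:init}, \eqref{e:steph} and the Gaussian bound on the last entropy. Since $\Xi_Y=\Omega_{K+1}-P_{K+1}^*$, this reads
\begin{equation}\label{e:conv}
R\ge R^*-\frac12\sum_{k=1}^{K+1}\log|I+\Omega_k^{-1}(P_k-P_k^*)|,
\end{equation}
with every $\Omega_k+P_k-P_k^*$ positive definite. By monotonicity and continuity, \eqref{e:conv} holds throughout $\Rc$.

For symmetric $X\succ-I$, we have $\log|I+X|\le\tr X$, with equality only at $X=0$. Apply this to $X=\Omega_k^{-1/2}(P_k-P_k^*)\Omega_k^{-1/2}$. It shows that the Gaussian point $(R^*,P_1^*,\dots,P_{K+1}^*)$, which lies in $\Rc$, is the \emph{unique} minimizer of the left side of \eqref{e:support}. The formula for $R^*$ and \eqref{e:trace} then give \eqref{e:support}.

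It remains to show that time sharing is unnecessary. Regard a tuple as a block diagonal symmetric matrix of size $q$. Fix $x\in\Rc$ and $\beta>0$. The function $y\mapsto\tr e^{\beta(y-x)}$ is coercive on $\Rc$, so it has a minimizer $y_\beta$ there. Its gradient at $y_\beta$ is block diagonal and positive definite. Since $\Rc$ is convex, $y_\beta$ minimizes the linear function defined by this gradient. By the uniqueness just proved, $y_\beta$ is the point of a Gaussian scheme.

Comparing with $y=x$ gives $\tr e^{\beta(y_\beta-x)}\le q$, and hence $y_\beta\preceq x+\beta^{-1}(\log q)I$. Letting $\beta\to\infty$ puts $x$ in the closure of the set \eqref{e:region}. \hfill$\square$

\textit{Remark:} The converse never uses that $M$ depends only on $(\bY,\bZ)$. Showing all states and actions to the compressor does not enlarge $\Rc$.

\subsection{Example: the scalar model}
We prove Corollary \ref{c:scalar}. In a Gaussian scheme, let $\ell=\Var(S|V)$, and let $-\kappa$ be the coefficient of $S$ in $A$. Then $P\ge\kappa^2\ell$, with equality for $A=-\kappa(S-\E[S|V])$. With $\ell_Z=(1/\ell+1/N_Z)^{-1}$, the best choice of $U$ gives the rate
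\[
\frac12\log\frac{\Var(S|Z)}{\ell_Z}+\frac12\log^+\frac{(1-\kappa)^2\ell_Z+N}{D}.
\]
The best $\kappa$ is $\min(1,\sqrt{P/\ell})$. This yields \eqref{e:scalar}, whose right side is continuous in $(P,D)$.

The function $\psi$ decreases up to $\ell^*$, where it equals $N/(P+N)$. It then increases and stays below one. So a minimizer can be taken with $\ell\ge\min(\sigma^2,\ell^*)$. For $N_Z=\infty$, the two terms in \eqref{e:scalar} cross where $(\sqrt\ell-\sqrt P)_+^2+N=D$, and the closed forms follow. The case of side information at the decoder only is treated in the Appendix.

For instance, take $\sigma^2=1000$, $P=9$, $N=D=1$ and no side information. The rate is $4.98$ bits without actions, $4.84$ bits with the best action linear in $S$, and $3.32$ bits with the optimal code.

\section{Channel coding with nested actions}\label{s:cap}
We now let the encoders send a common message. Define
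\[
g(\Sigma)=\sum_{k=1}^K\Big[\tr(N_{k+1}\Sigma_{k+1}^{-1})-\log|I+\Gamma_k\Sigma_{k+1}^{-1}|\Big].
\]
Let $\gamma(\Omega)$ be the supremum of $-g$ over positive definite $\Sigma_2,\dots,\Sigma_{K+1}$ with $\Sigma_k\succeq\Sigma_{k+1}+\Gamma_k$ for $2\le k\le K$.

\begin{theorem}[Dirty paper capacity with nested encoders]\label{t:cap}
If $N_{K+1}\succ0$, then
\[
C(P_1,\dots,P_K)=\frac12\inf_{\Omega_k\succ0}\Big[\gamma(\Omega)+\sum_{k=1}^K\tr(\Omega_k^{-1}P_k)\Big].
\]
In particular, the capacity does not depend on $N_1$.
\end{theorem}

\begin{proof}
By concave duality, it suffices to prove
\begin{equation}\label{e:caplag}
\sup_{P_1,\dots,P_K}\Big[2C-\sum_{k\le K}\tr(\Omega_k^{-1}P_k)\Big]=\gamma(\Omega).
\end{equation}
Fix $\epsilon>0$ with $\epsilon I\prec N_{K+1}$. Let $\gamma_\epsilon$ be defined like $\gamma$, with the added constraint $\Sigma_{K+1}\succeq\epsilon I$. We show that the left side of \eqref{e:caplag} equals $\gamma_\epsilon$. Letting $\epsilon\to0$ then proves \eqref{e:caplag}.

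Apply Lemma \ref{l:kkt} with $\Omega_{K+1}=\epsilon I$ and with $N_1$ replaced by $tI$. By \eqref{e:rec}, $\Sigma_{K+1}\succeq N_{K+1}\succ\epsilon I$. So \eqref{e:slack} forces $\Xi_{K+1}=0$, and $P_{K+1}^*=\epsilon I$. We can write
\[
f=g+d\log t+d+\big[\tr(t\Sigma_1^{-1})-\log|t\Sigma_1^{-1}|-d\big].
\]
The bracket is nonnegative and vanishes only at $\Sigma_1=tI$. This choice is feasible for large $t$, for any fixed admissible $\Sigma_2,\dots,\Sigma_{K+1}$. Hence the minimizers satisfy $g\to-\gamma_\epsilon$ and $\Sigma_1/t\to I$ as $t\to\infty$. By \eqref{e:trace},
\begin{align*}
b_t&:=\sum_{k\le K}\big[\log|I+\Gamma_k\Sigma_{k+1}^{-1}|-\tr(\Omega_k^{-1}P_k^*)\big]\\
&=-g(\Sigma)-\tr(t\Sigma_1^{-1})+d\ \longrightarrow\ \gamma_\epsilon .
\end{align*}

\textit{Converse.} We have $I(W;\Tt_1)=0$ and $\Tt_{K+1}=\bY$. Inequality \eqref{e:stepI}, applied with the true law of $\bS_1$, gives $I(W;\bY)\le n\sum_k\delta_k$. Fano's inequality and $\log|I+X|\le\tr X$ give $2C-\sum_k\tr(\Omega_k^{-1}P_k)\le b_t$. Let $t\to\infty$.

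\textit{Achievability.} For large $t$, let all terminals share an independent i.i.d.\ $\mathcal N(0,tI-N_1)$ block $\bm\eta$. The encoders treat $F_1\bS_1+\bm\eta$ as the first state. They use the scheme of Lemma \ref{l:kkt} with the codebooks $\Cc$ of Section \ref{s:lossy}. Put $\bY'=\bY+\bm\eta$. Then
\begin{align*}
I(\Cc;\bY|\bm\eta)&\ge I(\Cc;\bY')\\
&\ge h(\bY')-H(\bV^K|\Cc)-h(\bY'|\bV^K)\\
&\ge nR_t-O(\log n),
\end{align*}
where, by \eqref{e:HV} and \eqref{e:aux},
\[
2R_t=\log\frac{|\Cov(Y')|}{|\Sigma_1|}+\sum_{k\le K}\log|I+\Gamma_k\Sigma_{k+1}^{-1}|.
\]
For fixed $\bm\eta$, repeating the block gives a memoryless channel with input $\Cc$ and output $\bY$. Apply the channel coding theorem with an input cost to this channel, and choose a value of $\bm\eta$ at least as good as the average. As $n\to\infty$, the left side of \eqref{e:caplag} is seen to be at least
\[
2R_t-\sum_{k\le K}\tr(\Omega_k^{-1}P_k^*)=b_t+\log\frac{|\Cov(Y')|}{|\Sigma_1|}.
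\]
The action covariances are bounded, since $P_k^*\preceq\Omega_k$. Hence $\Cov(Y')/t\to I$, and the last expression tends to $\gamma_\epsilon$.
\end{proof}

\textit{Remark:} The proof shows that, for a strong first state and small distortion, the actions lower the optimal weighted sum \eqref{e:support} by $\gamma(\Omega)$ in the limit. In this sense the rate saved in compression is the capacity. This extends to all $K$ the link with channel coding observed in \cite{ZCW}.

\subsection*{Example: when the rounds decouple}
Let $Y=\sum_{k\le K}(S_k+A_k)+S_{K+1}$ be scalar, with all $P_k,N_k>0$. If the ordering constraints are dropped, the formula of Theorem \ref{t:cap} separates over $k$. Its saddle point is then $\Omega_k=P_k+N_{k+1}$ and $\Sigma_{k+1}=N_{k+1}(P_k+N_{k+1})/P_k$. This gives
\[
C\le\sum_{k=1}^K\frac12\log\Big(1+\frac{P_k}{N_{k+1}}\Big).
\]
Suppose that, for $2\le k\le K$,
\[
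\frac{N_k(P_{k-1}+N_k)}{P_{k-1}}>\frac{(P_k+N_{k+1})^2}{P_k}.
\]
Then the constraints are inactive near the saddle point. By \eqref{e:caplag}, $\gamma$ is convex in the variables $\Omega_k^{-1}$, so this local minimum is global and equality holds. Each encoder then contributes a full Costa capacity. For $K=2$ this agrees with \cite{SSV}.

\section{Conclusion and future directions}\label{s:conc}
For linear Gaussian models we have determined the lossy rate-distortion-cost region with non-causal actions, for any number of nested action encoders, together with the corresponding capacity. Both are governed by one chain of matrices and one inequality for a single round.

Our proof uses Gaussian noise in \eqref{e:law}, and it does not address finite alphabets. It uses nested observations in the code construction. Without nesting one meets the doubly dirty multiple-access channel, where lattice structure matters \cite{PZEK}. Side information at the decoder alone is settled here only for the scalar model. In the vector case the compressor may be unable to recover the codeword that would be optimal, and we do not know the resulting tradeoff.

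\appendix
\subsection{Proof of Lemma \ref{l:kkt}}
\textit{Existence.} Write $X_k=\Sigma_k^{-1}$ and $G=G_{K+1}$. For a chain, $X_1\preceq\dots\preceq X_{K+1}$ and $G^TX_{K+1}G\preceq\Omega_{K+1}^{-1}$. Every $G_k$ has range inside that of $G$. So the terms $\log|I+\Gamma_kX_{k+1}|$ are bounded, and $\tr(\Gamma_{K+1}X_{K+1})\le d$.

The assumption $\Cov(Z|S^K)\succ0$ gives $N_{K+1}+\Gamma_{K+1}\succ0$. Hence, for constants $c>0$ and $c'$,
\[
f\ge c\tr X_{K+1}+\big(c\tr X_1-\log|X_1|\big)-c'.
\]
Sublevel sets of $f$ are therefore compact, and a minimizer exists.

\textit{Optimality conditions.} Parametrize chains by $\Delta_k=\Sigma_k-\Sb_k\succeq0$, so that $\Sigma_k=\sum_{j\ge k}(\Gamma_j+\Delta_j)$. Let $\Theta_k$ be the gradient of $f$ in $\Delta_k$. Differentiation gives
\begin{equation}\label{e:grad}
\begin{aligned}
\Theta_1&=X_1-X_1N_1X_1,\\
\Theta_{k+1}&=\Theta_k+X_{k+1}-\Sb_k^{-1}-X_{k+1}N_{k+1}X_{k+1}.
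\end{aligned}
\end{equation}
At a minimizer, $\Theta_k\succeq0$ and $\Theta_k\Delta_k=0$. Define
\[
\Xi_k=\Sigma_k\Theta_k\Sigma_k=\Sb_k\Theta_k\Sb_k .
\]
Then \eqref{e:slack} holds. Multiplying \eqref{e:grad} on both sides by $\Sigma_1$ and by $\Sigma_{k+1}$, respectively, gives \eqref{e:init} and \eqref{e:rec}. Since $\Sb_{K+1}=G\Omega_{K+1}G^T$, we have $\Xi_{K+1}=\diag(\Xi_Y,0)$ with $\Xi_Y=\Omega_{K+1}G^T\Theta_{K+1}G\Omega_{K+1}$.

\textit{A test channel.} Suppose that $\Sigma\succeq\Sb\succ0$ and $0\preceq\Xi\preceq\Sigma$, and that $J=\Sb^{-1}-\Sigma^{-1}$ satisfies $J\Xi=0$. Let $E\sim\mathcal N(0,\Sigma-\Xi)$, and let $V$ be $J^{1/2}E$ plus independent standard Gaussian noise. Then
\begin{equation}\label{e:test}
\Cov(E|V)=\Sb-\Xi,\qquad 2I(E;V)=\log(|\Sigma|/|\Sb|).
\end{equation}
To see this, take an independent $\xi\sim\mathcal N(0,\Xi)$. Since $J^{1/2}\xi=0$, the variable $V$ is equally an observation of $E+\xi\sim\mathcal N(0,\Sigma)$. The posterior covariance of $E+\xi$ is $(\Sigma^{-1}+J)^{-1}=\Sb$, and $\xi$ is independent of $(E,V)$. This gives \eqref{e:test}.

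\textit{The scheme.} We show by induction that $E_k=T_k-\E[T_k|V^{k-1}]$ has covariance $\Sigma_k-\Xi_k$. For $k=1$ this is \eqref{e:init}. For $k\le K$, the matrix
\[
J_k=\Sb_k^{-1}-\Sigma_k^{-1}=\Sb_k^{-1}\Delta_k\Sigma_k^{-1}
\]
satisfies $J_k\Xi_k=0$ by \eqref{e:slack}. Let $V_k$ be the output of the test channel applied to $E_k$. By \eqref{e:test}, the error $E_k'=T_k-\E[T_k|V^k]$ has covariance $\Sb_k-\Xi_k$, which is therefore positive semidefinite.

Take $A_k=-\Pi_kE_k'$, whose covariance is $P_k^*$. Then $E_{k+1}=L_kE_k'+F_{k+1}S_{k+1}$, and \eqref{e:rec} completes the induction. Summing the informations in \eqref{e:test} gives \eqref{e:aux}.

For the last step, let $\Sigma_Y=(G^TX_{K+1}G)^{-1}\succeq\Omega_{K+1}$. Let $\Sigma_Z$ be the $Z$ block of $\Sigma_{K+1}$, so that $|\Sigma_{K+1}|=|\Sigma_Y||\Sigma_Z|$. By \eqref{e:aux},
\[
\Cov(Z|V^K)=\Sigma_Z,\qquad \Cov(Y|V^K,Z)=\Sigma_Y-\Xi_Y .
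\]
From $\Theta_{K+1}\Delta_{K+1}=0$ we get $\Theta_{K+1}G=\Theta_{K+1}G\Omega_{K+1}\Sigma_Y^{-1}$. Hence $\Xi_YJ=0$ for $J=\Omega_{K+1}^{-1}-\Sigma_Y^{-1}$.

Let $U$ be $J^{1/2}Y$ plus independent standard Gaussian noise. Applying \eqref{e:test} conditionally on $(V^K,Z)$ gives
\begin{align*}
\Cov(Y|U,V^K,Z)&=\Omega_{K+1}-\Xi_Y,\\
2I(U;Y|V^K,Z)&=\log(|\Sigma_Y|/|\Omega_{K+1}|).
\end{align*}
Twice the total rate is thus
\[
\sum_{k\le K}\log\frac{|\Sigma_k|}{|\Sb_k|}-\log\frac{|\Cov(Z)|}{|\Sigma_Z|}+\log\frac{|\Sigma_Y|}{|\Omega_{K+1}|}=2R^*.
\]

\textit{The trace identity.} Put $a_k=\tr(\Sigma_k\Theta_k)=\tr(\Sb_k\Theta_k)$. For $k\le K$, we have $\tr(\Omega_k^{-1}P_k^*)=\tr\big(\Gamma_k(\Sb_k^{-1}-\Theta_k)\big)$. Multiply \eqref{e:grad} by $\Sigma_1$ and by $\Sigma_{k+1}=\Sb_k-\Gamma_k$, respectively, and take traces:
\begin{align*}
a_1&=d+d'-\tr(N_1X_1),\\
a_{k+1}&=a_k+\tr(\Omega_k^{-1}P_k^*)-\tr(N_{k+1}X_{k+1}).
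\end{align*}
Also $a_{K+1}=\tr(\Omega_{K+1}^{-1}\Xi_Y)=d-\tr(\Omega_{K+1}^{-1}P_{K+1}^*)$. Summing over $k$ gives \eqref{e:trace}. \hfill$\square$

\subsection{Corollary \ref{c:scalar} with side information at the decoder only}
Only achievability needs proof. Take a minimizer of \eqref{e:scalar} with $\ell\ge\min(\sigma^2,\ell^*)$. If $\ell=\sigma^2$, the action is linear in $S$, and the Wyner--Ziv theorem applies directly with the test channel $U$.

Otherwise $\ell^*\le\ell<\sigma^2$. Normalize $V$ so that $V=\E[S|V]$. Since $\psi(\ell)<1$,
\[
2I(V;Y)=\log\Big(1+\frac{\sigma^2-\ell}{\ell\psi(\ell)}\Big)>\log\frac{\sigma^2}{\ell}=2I(V;S).
\]
The codebook $\Cc$ of \cite{LEG} is a Poisson process. The conditional Poisson matching lemma \cite[Lemma 2]{LA} gives an estimate of $\bV$ from $(\bY,\Cc)$ with error probability at most
\[
\E\min\big\{1,e^{\imath(\bV;\bS)-\imath(\bV;\bY)}\big\},
\]
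where $\imath$ denotes information density. This tends to zero by the law of large numbers.

Now draw $\bV'$ from the conditional law of $\bV$ given $(\bY,\Cc)$, without using $\bZ$. Then $\Pr(\bV'\ne\bV)$ is at most twice the above error probability. Both blocks have the same i.i.d.\ Gaussian law, so the Cauchy--Schwarz inequality gives $\E\|\bV'-\bV\|^2=o(n)$. The second moments of $(\bY,\bZ,\bU,\bV')$ therefore converge to those of the scheme, and so does the distortion.

Gaussian bounds on conditional entropies now give
\begin{align*}
I(\bV';\bZ|\Cc)&\ge h(\bZ)-h(\bZ-\bV')\ge nI(V;Z)-o(n),\\
I(\bU;\bY|\bV',\bZ,\Cc)&\le nI(U;Y|V,Z)+o(n).
\end{align*}
Since $H(\bV'|\Cc)=H(\bV|\Cc)$, the rate computation in the achievability proof of Theorem \ref{t:main} holds up to $o(n)$. The test channel from $\bY$ to $(\bV',\bU)$ does not use $\bZ$, so the Wyner--Ziv theorem completes the proof. \hfill$\square$

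\end{document}
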